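# A short self-contained proof of the necklace bijections for Gleason polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, Chen, Li and Qian gave explicit bijections between nine sets, including the real roots of the $n$th Gleason polynomial and its irreducible factors modulo 2. We give a much shorter proof of their theorem, which also proves the results of Milnor–Thurston, Weiss–Rogers and Buff–Floyd–Koch–Parry that they quote. The Milnor–Thurston step becomes a contraction argument on an explicit polytope. We use only basic real analysis, Möbius inversion, and standard facts about finite fields, including the normal basis theorem.

## 1. Introduction

Let $f_c(z)=z^2+c$. The Gleason polynomial $G_n$ is the monic polynomial whose roots, each taken once, are the $c\in\mathbb C$ for which $0$ has exact period $n$ under $f_c$. It has integer coefficients (see §5), and $\bar G_n$ denotes its reduction modulo 2.

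A permutation of $[n]=\{1,\dots,n\}$ is *unimodal* if it decreases on $[1,m]$ and increases on $[m,n]$ for some $m$. A *necklace* is a binary string up to rotation. It is *primitive* if its rotations are distinct. A polynomial is *centered* if its roots sum to $0$.

**Theorem** ([BCLQ, Theorem 1]). *For every $n\ge1$ there are explicit bijections between the following sets.*

- **(M1)** *The real roots of $G_n$.*
- **(M2)** *The irreducible factors of $\bar G_n$.*
- **(D1)** *The cycles of exact period $n$ of $x\mapsto 2x$ on $\mathbb R/\mathbb Z$, up to $x\mapsto -x$.*
- **(P1)** *The unimodal $n$-cycles on $[n]$.*
- **(N1)** *The primitive necklaces of length $n$ with an odd number of 1's.*
- **(N2)** *The primitive necklaces of length $n$ with an even number of 1's, together with those of length $n/2$ with an odd number of 1's.*
- **(N3)** *The primitive necklaces of length $n$, up to interchanging 0 and 1.*
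- **(I1)** *The non-centered irreducible polynomials of degree $n$ over $\mathbb F_2$.*
- **(I2)** *The centered irreducible polynomials of degree $n$ over $\mathbb F_2$, together with the non-centered ones of degree $n/2$.*

*Each set has cardinality*
$$\gamma_n=\frac1{2n}\sum_{m\mid n,\ m\text{ odd}}\mu(m)\,2^{n/m}.$$

### Previous proofs

Buff, Floyd, Koch and Parry [BFKP] showed that (M2) equals (I2), and showed by counting that (M1) and (M2) have the same size. The proof in [BCLQ] links (P1), (N2) and (N3) through tent maps, twisted shifts and signed extensions of both. For the remaining links it relies on [BFKP], Reutenauer [R], Weiss–Rogers [WR] and Milnor–Thurston [MT].

Dougherty-Bliss and Elizalde [DE, §3.2] have since observed that the bijections from (P1) to (N1) and (N2) both follow from results of Steinhardt [St] and Archer–Elizalde [AE], which extend the Gessel–Reutenauer bijection [GR]. This is the shortest earlier treatment of the combinatorial part that I know. It quotes those results and does not address (M1).

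The deep link is (M1) ↔ (P1). Milnor and Thurston use kneading theory to show that a parameter with given combinatorics exists, and Teichmüller theory to show that it is unique. See also [DH, HS], [MS, Chapter II], and [vS] for a recent extension to real entire maps. The simplest earlier proof of uniqueness that I know is Tsujii's [T] (compare [LSvS]). It bounds the spectrum of a transfer operator at each root of $G_n$, converts this by a determinant identity into the sign of a parameter derivative, and deduces that kneading sequences vary monotonically. Existence needs a separate argument.

### What is new

The bijections are those of [BCLQ], up to the order in which a normal basis is listed. The contribution is the proof.

1. **Existence, uniqueness and an algorithm for (P1) → (M1) come from one estimate (§2).** We exhibit compact convex polytopes that are invariant under the Milnor–Thurston pullback map; the verification takes two lines. An area integral over a fixed disc shows that the map contracts on the whole polytope. No Teichmüller space, spectral theory, transversality or kneading theory is needed.

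   The pullback map is from [MT]. The area estimate is Thurston's [DH], and its use without Teichmüller theory goes back to Tsujii [T] and Levin [L]. As far as I know, the polytopes and the resulting direct global argument are new.

2. **One invariant handles the combinatorics (§§3–4).** It is the least period $\ell$ of the partial products of a word of signs. The sets (N2) and (N1) are given by $\ell=n$ and $\ell=2n$. This makes (N2) ↔ (N3) immediate, and one short lemma then matches (P1) with both sets. The sorting construction in that lemma is the known one [WR, GR, St, AE], but no result about it is quoted.

Section 5 gives the short arguments behind the results of [BFKP] and [R] that we need.

## 2. Real roots and unimodal cycles

For $c$ in (M1), let $r_i$ be the rank of $f_c^i(0)$ in the critical orbit, counted from the smallest point. The cycle $\sigma_c=(r_1\,r_2\cdots r_n)$ is unimodal, because $f_c$ decreases and then increases. Also $r_1=1$, because $c$ is the minimum value of $f_c$.

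**Proposition 1.** *The map $c\mapsto\sigma_c$ is a bijection from (M1) to (P1).*

*Proof.* The case $n=1$ is trivial, so let $n\geq2$. Fix a unimodal cycle $\sigma=(r_1\cdots r_n)$, written with $r_1=1$. Its turning point is $r_n$, since $\sigma(r_n)=1$. Put $s_i=\operatorname{sgn}(r_i-r_n)$ for $i<n$, and let
$$X=\{x\in[-2,2]^n:\ x_n=0,\ \text{ and } x_i<x_j\text{ whenever }r_i<r_j\}.$$
This set contains the point with coordinates $(r_i-r_n)/n$. Define the pullback map $y=Tx$ by
$$y_i=s_i\sqrt{x_{i+1}-x_1}\quad(i<n),\qquad y_n=0 .$$
This formula is smooth on a neighbourhood of $X$ in $\mathbb R^n$.

We have $T(X)\subset X$. Indeed, $|y_i|\le2$, and $y_i$ has the sign of $r_i-r_n$. If $s_i=s_j$, then by unimodality
$$\operatorname{sgn}(y_i-y_j)=s_i\operatorname{sgn}(r_{i+1}-r_{j+1})=\operatorname{sgn}(r_i-r_j).$$

A point $x\in X$ is fixed by $T$ exactly when $x_{i+1}=x_i^2+x_1$ for all $i<n$. This says that $x$ is the critical orbit of a parameter $c=x_1$ in (M1) with $\sigma_c=\sigma$. Every such orbit does lie in $X$, since $M=\max|x_i|$ satisfies $M^2\le 2M$. So we must show that $T$ has exactly one fixed point in $X$.

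**Step 1: invariant polytopes.** For $0<\delta\le16^{-n}$, let
$$K=\{x\in X:\ |x_i-x_j|\ge4^j\delta\ \text{ for all } i<j\}.$$
The sign of each $x_i-x_j$ is prescribed, so $K$ is cut out by closed linear inequalities. Hence it is compact and convex. Any two given points of $X$ lie in $K$ once $\delta$ is small enough. Moreover $T(K)\subset K$, because for $x\in K$ and $y=Tx$,
$$4|y_i-y_j|\ge|y_i^2-y_j^2|=|x_{i+1}-x_{j+1}|\ge4^{j+1}\delta\qquad(i<j<n),$$
$$|y_i-y_n|=\sqrt{x_{i+1}-x_1}\ge\sqrt\delta\ge4^n\delta\qquad(i<n).$$

**Step 2: a norm that contracts.** Fix a nonempty $K$. For $x\in K$ and a row vector $a\in\mathbb R^n$, put
$$q_{a,x}(z)=\sum_{i=1}^n\frac{a_i}{z-x_i},\qquad \|a\|_x=\iint_{|z|<7}|q_{a,x}|,$$
where the integral is with respect to area in $\mathbb C$. The integral of $|q_{a,x}|$ over any fixed disc is finite and continuous in $(a,x)$, because $1/z$ is locally integrable and translation is continuous in $L^1$.

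If $a\ne0$, then $q_{a,x}$ is a nonzero rational function, since the $x_i$ are distinct. So $|q_{a,x}|$ has positive integral over $3<|z|<7$. By homogeneity in $a$ and compactness of $\{|a|=1\}\times K$, there are constants $A,B>0$ and $0<\lambda<1$ such that, for all $a$ and all $x\in K$,
$$A|a|\le\|a\|_x\le B|a|,\qquad \iint_{|z|<3}|q_{a,x}|\le\lambda\|a\|_x. \tag{1}$$

Let $y=Tx$, and let $T'(x)$ be the Jacobian matrix. In terms of the standard basis $e_1,\dots,e_n$,
$$b:=a\,T'(x)=\sum_{i<n}\frac{a_i}{2y_i}(e_{i+1}-e_1).$$
Substitute $z=w^2+x_1$, so that $z-x_{i+1}=w^2-y_i^2$. Then
$$4w^2\,q_{b,x}(z)=\sum_{i<n}\frac{2a_i}{y_i}\Bigl(\frac{w^2}{w^2-y_i^2}-1\Bigr)=\sum_{i<n}\frac{2a_iy_i}{w^2-y_i^2}=q_{a,y}(w)+q_{a,y}(-w).$$
(On the right, the terms $\pm a_n/w$ cancel.) The map $w\mapsto z$ is two-to-one and has real Jacobian $4|w|^2$. Also $|z|<7$ forces $|w|<3$, since $|x_1|\le 2$. Therefore
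$$\|a\,T'(x)\|_x\le\frac12\iint_{|w|<3}|q_{a,y}(w)+q_{a,y}(-w)|\le\iint_{|w|<3}|q_{a,y}|\le\lambda\|a\|_{Tx}. \tag{2}$$

**Step 3: the fixed point.** By (2) and the chain rule, $\|a\,(T^k)'(x)\|_x\le\lambda^k\|a\|_{T^kx}$. By (1), the Euclidean operator norm of $(T^k)'(x)$ is then at most $(B/A)\lambda^k$ on $K$. Since $K$ is convex,
$$|T^kx-T^kx'|\le (B/A)\,\lambda^k\,|x-x'|\qquad(x,x'\in K).$$
Taking $x'=Tx$ shows that $(T^kx)$ is a Cauchy sequence, so it converges to a fixed point in $K$. Any two fixed points in $X$ lie in a common $K$, and the same inequality shows that they are equal. ∎

The proof also gives the inverse map: $c=\lim_{k\to\infty}(T^kx)_1$ for any $x\in X$.

## 3. Words and their partial products

Write the binary digits $0,1$ as the signs $+1,-1$. A *word* is an $n$-periodic sequence $s=(s_i)_{i\in\mathbb Z}$ of signs. It is *even* or *odd* according as $s_1\cdots s_n$ is $+1$ or $-1$. For $d\mid n$, primitive necklaces of length $d$ are the same as words of least period $d$, up to shift.

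Given $s$, let $t$ be a sequence of signs with
$$t_{i+1}=s_it_i\qquad(i\in\mathbb Z).$$
It is unique up to an overall sign. Let $\ell(s)$ be its least period.

Suppose $s$ has least period $d$. Every period of $t$ is a period of $s$, and $t_{i+d}=(s_1\cdots s_d)\,t_i$. So $\ell(s)=d$ if $s_1\cdots s_d=1$, and $\ell(s)=2d$ otherwise. Hence
$$\text{(N2)}=\{s:\ell(s)=n\}/\text{shift},\qquad \text{(N1)}=\{s:\ell(s)=2n\}/\text{shift}. \tag{3}$$
Equivalently, (N2) and (N1) consist of the even and the odd words, respectively, that satisfy $n\mid\ell(s)$.

**(N2) ↔ (N3).** The correspondence $s\leftrightarrow\pm t$, with inverse $s_i=t_it_{i+1}$, commutes with shifts. By (3), $s$ represents an element of (N2) exactly when $t$ has least period $n$. This is the required bijection.

**(N3) ↔ (D1).** For $n=1$ both sets have one element. For $n\ge2$, binary expansion identifies the points of exact period $n$ under doubling with the words of least period $n$. Doubling becomes the shift, and $x\mapsto-x$ interchanges the two digits.

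**The cardinality.** Each of the $2^{n-1}$ odd words is, in a unique way, the $m$-fold repetition of a primitive block with an odd number of minus signs, where $m$ is an odd divisor of $n$. Writing $\nu_n$ for the size of (N1), we get
$$2^{n-1}=\sum_{m\mid n,\ m\text{ odd}}\frac nm\,\nu_{n/m}.$$
Möbius inversion over the odd divisors gives $\nu_n=\gamma_n$.

## 4. Unimodal cycles and necklaces

A *ranking* is a bijection $r:\mathbb Z/n\to[n]$. It determines the cycle $\sigma=(r_1\cdots r_n)$, and $\sigma$ determines $r$ up to shift. Say that $r$ *fits* a word $s$ if, for all $i,j$,
$$\operatorname{sgn}(r_i-r_j)=\begin{cases}s_i&\text{if }s_i\ne s_j,\\ s_i\operatorname{sgn}(r_{i+1}-r_{j+1})&\text{if }s_i=s_j.\end{cases} \tag{4}$$

**Lemma 2.** *Some ranking fits $s$ if and only if $n\mid\ell(s)$. All rankings that fit $s$ give the same cycle.*

*Proof.* Fix $t$ as in §3, and write $\ell=\ell(s)$.

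*Necessity.* Let $r$ fit $s$, and let $d$ be any period of $s$. By the second line of (4),
$$t_i\operatorname{sgn}(r_i-r_{i+d})\ \text{ is independent of } i. \tag{5}$$
Taking $d=\ell$ shows that the periodic sequence $r_0,r_\ell,r_{2\ell},\dots$ is monotone. It is therefore constant, so $n\mid\ell$.

*Uniqueness.* Let $r$ fit $s$. If $s_{i+k}\ne s_{j+k}$ for some $k\ge0$, take the least such $k$. Iterating (4) gives
$$\operatorname{sgn}(r_i-r_j)=s_is_{i+1}\cdots s_{i+k}.$$
This determines $r$ when $s$ has least period $n$. Otherwise $s$ has least period $n/2$, because $n\mid\ell$. Then only the comparisons of $r_i$ with $r_{i+n/2}$ remain, and these are determined by the constant $\pm1$ in (5) for $d=n/2$. Shifting $r$ by $n/2$ preserves both (4) and the cycle, and it negates this constant. So the cycle is unique.

*Existence.* Suppose $n\mid\ell$, and put
$$\theta_i=(s_i,\ s_is_{i+1},\ s_is_{i+1}s_{i+2},\ \dots).$$
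Rank the indices by the lexicographic order of the $\theta_i$, breaking ties by the value of $t_i$. This gives a well-defined ranking of $\mathbb Z/n$:

- If $\ell=2n$, then $s$ has least period $n$, so $\theta_1,\dots,\theta_n$ are distinct and there are no ties.
- If $\ell=n$, the pair $(\theta_i,t_i)$ depends only on $i$ modulo $n$. It determines $t_i,t_{i+1},\dots$, and hence determines $i$ modulo $n$.

Now $\theta_i=s_i\cdot(1,\theta_{i+1})$ and $t_i=s_it_{i+1}$, and negation reverses lexicographic order. Hence (4) holds. ∎

**Proposition 3.** *Given a unimodal cycle $\sigma=(r_1\cdots r_n)$, let $m=\sigma^{-1}(1)$, and put $s_i=\operatorname{sgn}(r_i-m)$ whenever $r_i\neq m$. Choosing the remaining sign to make $s$ odd gives a bijection (P1) → (N1). Choosing it to make $s$ even gives a bijection (P1) → (N2).*

*Proof.* The first line of (4) says that the minus signs of $s$ occupy the ranks $1,\dots,k$ for some $0\le k\le n$. The second says that the cycle decreases on $[1,k]$ and increases on $[k+1,n]$. Such a $k$ exists exactly when the cycle is unimodal, and the possible values are then $k=m-1$ and $k=m$.

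So only rankings of unimodal cycles fit any word, and each such ranking fits exactly the two words in the statement. One is odd and one is even. By Lemma 2 and (3), they represent elements of (N1) and (N2). Again by Lemma 2, each element of (N1) or (N2) arises from exactly one cycle. ∎

Both inverse maps are given by the sorting rule in the proof of Lemma 2.

## 5. Polynomials over $\mathbb F_2$

**(N1) ↔ (I1) and (N2) ↔ (I2).** Following [R], fix a normal basis $\{\beta^{2^i}:i\in\mathbb Z/n\}$ of $\mathbb F_{2^n}$ over $\mathbb F_2$. The map
$$s\longmapsto\alpha(s)=\sum_{i\in\mathbb Z/n,\ s_i=-1}\beta^{2^i}$$
is a bijection from words to $\mathbb F_{2^n}$ under which shifting becomes squaring. Taking minimal polynomials therefore matches primitive necklaces of length $d\mid n$ with irreducible polynomials of degree $d$.

Consider the sum of the $d$ conjugates of $\alpha(s)$. Each of its coordinates in the normal basis is the number of minus signs among $s_1,\dots,s_d$, modulo 2. So the polynomial is centered exactly when that number is even. This gives both bijections.

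**(M2) = (I2).** Let $Q_k(c)=f_c^k(0)$, a monic polynomial in $\mathbb Z[c]$. Its reduction is
$$\bar Q_k=c+c^2+c^4+\dots+c^{2^{k-1}}.$$
This has derivative $1$, so $\bar Q_k$ has no repeated root, and hence neither does $Q_k$ (Gleason's observation). Thus $Q_n=\prod_{d\mid n}G_d$, and $G_n\in\mathbb Z[c]$ by induction. Now reduce this factorization modulo 2. Since $\bar Q_n$ has no repeated root, induction shows that the roots of $\bar G_n$ are the $\alpha\in\overline{\mathbb F}_2$ for which $0$ has exact period $n$ under $z^2+\alpha$.

Let $\alpha$ have degree $d$, and let $\tau=\bar Q_d(\alpha)\in\mathbb F_2$ be the sum of its conjugates. If $\bar Q_k(\alpha)=0$, then
$$\alpha^{2^k}-\alpha=\bar Q_k(\alpha)^2-\bar Q_k(\alpha)=0,$$
so $d\mid k$. Also $\bar Q_{jd}(\alpha)=j\tau$ for all $j\ge1$. So the exact period of $0$ is $d$ if $\tau=0$, and $2d$ if $\tau=1$. It equals $n$ precisely when the minimal polynomial of $\alpha$ lies in (I2).

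## 6. Conclusion

We have constructed explicit bijections
$$\text{(M1)}\leftrightarrow\text{(P1)}\leftrightarrow\text{(N2)}\leftrightarrow\text{(I2)}=\text{(M2)},$$
$$\text{(P1)}\leftrightarrow\text{(N1)}\leftrightarrow\text{(I1)},\qquad \text{(N2)}\leftrightarrow\text{(N3)}\leftrightarrow\text{(D1)},$$
and shown that (N1) has $\gamma_n$ elements. This proves the Theorem. ∎

No bijectivity claim relied on counting. As in [BCLQ], the only choice made is the normal basis. The composite (M1) → (M2) has a closed form: it sends $c$ to the minimal polynomial of
$$\alpha_c=\sum_{0<i<n,\ f_c^i(0)<0}\bigl(\beta^{2^i}+\beta\bigr).$$

**Example.** Let $n=4$, and let $\beta\in\mathbb F_{16}$ be a primitive fifth root of unity.

| $c$ | signs of $f_c^i(0)$, $i=1,2,3$ | $\sigma_c$ | $\alpha_c$ | factor of $\bar G_4$ |
|---|---|---|---|---|
| $-1.9408\ldots$ | $-,+,+$ | $(1\,4\,3\,2)$ | $\beta^2+\beta$ | $x^4+x+1$ |
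| $-1.3107\ldots$ | $-,+,-$ | $(1\,4\,2\,3)$ | $\beta^2+\beta^8$ | $x^2+x+1$ |

## References

- **[AE]** K. Archer and S. Elizalde, *Cyclic permutations realized by signed shifts*, J. Comb. 5 (2014), 1–30.
- **[BCLQ]** M. Baker, A. Chen, S. Li and M. Qian, *Necklaces, permutations, and periodic critical orbits for quadratic polynomials*, arXiv:2508.12924 (2025).
- **[BFKP]** X. Buff, W. Floyd, S. Koch and W. Parry, *Factoring Gleason polynomials modulo 2*, J. Théor. Nombres Bordeaux 34 (2022), 787–812.
- **[DE]** R. Dougherty-Bliss and S. Elizalde, *Necklaces, subset sums, and cyclic permutations*, arXiv:2603.15830 (2026).
- **[DH]** A. Douady and J. H. Hubbard, *A proof of Thurston's topological characterization of rational functions*, Acta Math. 171 (1993), 263–297.
- **[GR]** I. Gessel and C. Reutenauer, *Counting permutations with given cycle structure and descent set*, J. Combin. Theory Ser. A 64 (1993), 189–215.
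- **[HS]** J. H. Hubbard and D. Schleicher, *The spider algorithm*, Proc. Sympos. Appl. Math. 49 (1994), 155–180.
- **[L]** G. Levin, *On an analytic approach to the Fatou conjecture*, Fund. Math. 171 (2002), 177–196.
- **[LSvS]** G. Levin, W. Shen and S. van Strien, *Positive transversality via transfer operators and holomorphic motions with applications to monotonicity for interval maps*, Nonlinearity 33 (2020), 3970–4012.
- **[MS]** W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.
- **[MT]** J. Milnor and W. Thurston, *On iterated maps of the interval*, Lecture Notes in Math. 1342, Springer, 1988, 465–563.
- **[R]** C. Reutenauer, *Mots circulaires et polynômes irréductibles*, Ann. Sci. Math. Québec 12 (1988), 275–285.
- **[St]** J. Steinhardt, *Permutations with ascending and descending blocks*, Electron. J. Combin. 17 (2010), R14; arXiv:0908.4347.
- **[T]** M. Tsujii, *A simple proof for monotonicity of entropy in the quadratic family*, Ergodic Theory Dynam. Systems 20 (2000), 925–933.
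- **[vS]** S. van Strien, *Thurston algorithm for real entire maps: existence and uniqueness*, arXiv:2611.07818 (2026).
- **[WR]** A. Weiss and T. D. Rogers, *The number of orientation reversing cycles in the quadratic map*, CMS Conf. Proc. 8 (1987), 703–711.
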